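\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}

\title{Simpler proofs of some extremal results}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a simple proof of the colored triangle removal lemma of Conlon, Fox and Sudakov, with a better bound. We also simplify the proofs of four other theorems from the same paper, among them those on set mappings and on Ramsey numbers of bipartite graphs. Each result is obtained at full strength and from first principles.
\end{abstract}

\section{Introduction}

The paper~\cite{CFS} of Conlon, Fox and Sudakov collects independent results from extremal graph theory and Ramsey theory, and several of them could be called its main theorem. Our principal target is its colored triangle removal lemma, where the gain in simplicity is greatest, but we also reprove four other candidates. The sections do not depend on one another. Each explains what is borrowed from earlier proofs and which of their steps are no longer needed.

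In Section~\ref{sec:removal}, we prove the colored removal lemma~\cite[Theorem 7.1]{CFS} by sampling $r+1$ edges and applying the pigeonhole principle to their colors. In Section~\ref{sec:maps}, we obtain the set mapping theorem~\cite[Theorem 2.1]{CFS} and its refinement from one greedy pass, and we settle the case $k=3$ of a question left open there. In Section~\ref{sec:ramsey}, we derive the bound on Ramsey numbers of bipartite graphs~\cite[Theorem 4.1]{CFS} from a single expectation, simplifying an argument of Lee~\cite{Lee}. In Section~\ref{sec:box}, we give a one-paragraph proof of~\cite[Theorem 3.5]{CFS}, on complete partite hypergraphs. In Section~\ref{sec:weak}, we shorten the proof of the theorem on weakly complete sequences~\cite[Theorem 5.1]{CFS}. We do not revisit the results on Caro's problem, minors or induced Ramsey numbers.

Throughout, $\log$ means $\log_2$ and $[n]=\{1,\dots,n\}$. Theorem numbers in~\cite{CFS} refer to the arXiv version.

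\section{Colored triangle removal}\label{sec:removal}

The triangle removal lemma of Ruzsa and Szemer\'edi~\cite{RS} says that quadratically many edge-disjoint triangles force cubically many triangles. Their proof and the later one of Fox~\cite{Fox} give tower-type bounds. Conlon, Fox and Sudakov found a Ramsey version with a double-exponential bound, which implies the theorem of Graham and Solymosi~\cite{GS} on monochromatic corners. They proved the following statement with $(4cr)^{-2^{r+3}}n^3$ triangles in the conclusion.

\begin{theorem}\label{thm:removal}
Let $G$ be a tripartite graph whose parts $V_0,V_1,V_2$ have orders $cn,n,n$ and whose edges are colored with $r$ colors. Suppose that all pairs in $V_1\times V_2$ are edges and that they are covered by a family $\mathcal T$ of $n^2$ edge-disjoint monochromatic triangles. Then $G$ has at least $(cr)^{-3\cdot 2^r}n^3$ monochromatic triangles.
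\end{theorem}

The $n$ triangles of $\mathcal T$ through a vertex of $V_1$ use different vertices of $V_0$. Hence $c\ge1$, and our bound implies the original one.

The proof in~\cite{CFS} passes to smaller and smaller complete bipartite graphs, as do the related arguments in~\cite{GS,LPS}. At each stage it finds a vertex lying in many triangles of $\mathcal T$ but in few monochromatic triangles overall, and then deletes a sparse color. The deleted edges accumulate and are tracked by a recursion in four parameters. We keep the nested bipartite graphs, but choose them at random. No vertices need to be classified and no edges are deleted, so there are no error terms.

\begin{proof}
Each edge between $V_1$ and $V_2$ lies in exactly one triangle of $\mathcal T$. Call the third vertex of this triangle the \emph{apex} of the edge, and call the pair (apex, color) its \emph{type}. There are at most $K=crn$ types. Since the triangles of $\mathcal T$ are edge-disjoint, the edges with a given apex form a matching.

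Let $Q_0=V_1\times V_2$. Given a complete bipartite graph $Q_i$ with $s_i$ vertices on each side, choose one of its edges $e_i$ uniformly at random and let $v_i$ be its apex. The edges of $Q_i$ with the same type as $e_i$ form a nonempty matching. Let $Q_{i+1}\subseteq Q_i$ be the complete bipartite graph on the vertices of this matching. We stop once $e_0,\dots,e_r$ have been chosen.

If type $\lambda$ occurs $m_\lambda$ times in $Q_i$, then $\sum_\lambda m_\lambda=s_i^2$, so the Cauchy--Schwarz inequality gives
\[
\E[s_{i+1}\mid Q_i]=\sum_\lambda \frac{m_\lambda^2}{s_i^2}\ge\frac{s_i^2}{K}.
\]
Thus $\E[s_{i+1}]/K\ge(\E[s_i]/K)^2$. As $s_0/K=1/(cr)$, we get $\E[s_r]\ge K(cr)^{-2^r}$.

Two of the $r+1$ chosen edges have the same color, say $e_i$ and $e_j$ with $i<j$. The vertex $v_i$ is joined in this color to every vertex of $Q_{i+1}$, and $e_j$ is an edge of $Q_{i+1}$. So $v_i$ and $e_j$ form a monochromatic triangle.

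Now fix $i<j$ and a monochromatic triangle, with vertex $v\in V_0$ and opposite edge $e$. Given the choices before step $j$, the probability that $e_j=e$ is at most $1/s_j^2$. Given the choices before step $i$, the probability that $v_i=v$ is at most $1/s_i$, since a matching in $Q_i$ has at most $s_i$ edges. As $s_r\le s_j\le s_i$,
\[
\E\big[s_r^3\,1_{v_i=v}\,1_{e_j=e}\big]\le
\E\big[s_i1_{v_i=v}\cdot s_j^2 1_{e_j=e}\big]\le
\E\big[s_i1_{v_i=v}\big]\le 1.
\]
Sum this over all pairs $i<j$ and all $T$ monochromatic triangles. By the previous paragraph, at least one of the events $\{v_i=v,\ e_j=e\}$ always occurs, so
\[
\binom{r+1}{2}T\ge \E[s_r^3]\ge \E[s_r]^3\ge (crn)^3(cr)^{-3\cdot2^r}.
\]
Since $\binom{r+1}{2}\le (cr)^3$, the theorem follows.
\end{proof}

\section{Free sets for set mappings}\label{sec:maps}

Let $|M|=m$ and let $f:\binom Mk\to\binom Ml$ satisfy $f(X)\cap X=\emptyset$ for all $X$. A set $P\subseteq M$ is \emph{free} if $f(X)\cap P=\emptyset$ for every $X\in\binom Pk$. Write $p(m,k,l)$ for the minimum, over all such $f$, of the size of a largest free set. For fixed $k$ and $l$, Erd\H{o}s and Hajnal~\cite{EH58} showed that $p(m,k,l)=O((m\log m)^{1/k})$, and Spencer~\cite{Sp} showed that $p(m,k,l)=\Omega(m^{1/k})$. F\"uredi~\cite{Fu} removed the logarithm for $k=2$. Conlon, Fox and Sudakov proved that $p(n^k,k,k!)\le k^2n$ and then modified their proof to replace $k!$ by $(k-1)!$ (see also~\cite{GJS}). Both statements follow from the case $a=1$ of the next theorem.

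\begin{theorem}\label{thm:maps}
Let $k=a+b\ge1$, where $a,b\ge0$ are integers. If $l\ge a!\,b!$ and $k+l\le m\le n^k$, then $p(m,k,l)\le kn$.
\end{theorem}

We use the grid construction of~\cite{CFS}, together with the device of removing extreme points, which is applied there to Caro's problem. The original analysis repeatedly deletes sparse hyperplanes, then selects distinct representatives, and needs a further argument to reach $(k-1)!$. One pass through the hyperplanes replaces all three steps.

\begin{proof}
Let $M$ be an $m$-element subset of $[n]^k$, with any linear order. Call a listing $x_1,\dots,x_k$ of a $k$-set $X\subseteq M$ \emph{split} if $x_1,\dots,x_a$ are the $a$ smallest elements of $X$, in some order. The \emph{diagonal} of a listing is the point whose $i$th coordinate is that of $x_i$ for each $i$. Each $X$ has $a!\,b!$ split listings. Let $f(X)$ be an $l$-subset of $M\setminus X$ containing all of their diagonals that lie in $M\setminus X$.

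Suppose that $P\subseteq M$ and $|P|>kn$. Go once through the $kn$ pairs $(i,y)\in[k]\times[n]$. At step $(i,y)$, consider the remaining points of $P$ with $i$th coordinate $y$. If there are any, remove the smallest when $i\le a$ and the largest when $i>a$. Some point $z=(z_1,\dots,z_k)$ survives. It was available at step $(i,z_i)$, so a point $x_i$ was removed at that step. The $x_i$ are distinct, with $x_i<z$ for $i\le a$ and $x_i>z$ for $i>a$. They therefore form a split listing with diagonal $z$, and $P$ is not free.
\end{proof}

Conlon, Fox and Sudakov asked whether $l=1$ suffices for every $k$. We do not answer this in general, but a small change to the proof saves one coordinate and answers it for triples.

\begin{proposition}
If $k=a+b+1$, $l\ge a!\,b!$ and $k+l\le m\le n^k$, then $p(m,k,l)\le(2k-1)n$. In particular, $p(m,3,1)\le5\lceil m^{1/3}\rceil$ for $m\ge4$.
\end{proposition}

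\begin{proof}
Order $M$ so that coordinate $a+1$ is nondecreasing. Now call a listing split if $x_i<x_{a+1}<x_j$ whenever $i<a+1<j$. More precisely, the first $a$ entries must lie below $x_{a+1}$ and the last $b$ above it. There are $a!\,b!$ such listings, and we define $f$ as before.

Let $|P|>(2k-1)n$. For each value of coordinate $a+1$, pair off consecutive points of $P$ with that value, leaving at most one over. This gives more than $(k-1)n$ pairs. Run the removal procedure on the smaller points of these pairs, skipping the steps with $i=a+1$. We obtain a survivor $z$ and points $x_i$ for $i\ne a+1$. Let $x_{a+1}$ be the partner of $z$. It differs from the other $x_i$ and immediately follows $z$ in $P$, so $x_1,\dots,x_k$ is a split listing with diagonal $z$.
\end{proof}

\section{Ramsey numbers of sparse bipartite graphs}\label{sec:ramsey}

Write $r(H)$ for the two-color Ramsey number of $H$. If $H$ is bipartite with $n$ vertices and maximum degree $\Delta$, then $r(H)\le2^{O(\Delta)}n$, by results of Conlon~\cite{Con} and of Fox and Sudakov~\cite{FS}. The bound $r(H)\le 2^{\Delta+6}n$ was proved in~\cite{CFS} using dependent random choice, two auxiliary hypergraphs and the local lemma. Recently, Dragani\'c and Sudakov~\cite{DS} obtained $2^{16\Delta}n$ without assuming that $H$ is bipartite, and a linear bound for hypercubes was announced in~\cite{OAI}. Neither statement contains the bound of~\cite{CFS}.

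The simplest earlier argument we know for a bound of this kind is that of Lee~\cite[Section 2]{Lee}, who needs bounded degrees on one side only. He penalizes a tuple according to the reciprocal of its number of common neighbors, a weight he traces to~\cite{AKS}. He then finds a large set of small average penalty by dependent random choice, maps one side of $H$ into it at random, and embeds the other side with the most constrained vertices first.

We use the reciprocal weights, the random injection and this ordering. Our observation is that the dependent random choice lemma, with its thresholds and its trade-off between size and penalty, can be omitted. If we embed into a suitably weighted random neighborhood, the reciprocals cancel exactly.

\begin{theorem}\label{thm:embed}
Let $H$ be a bipartite graph with parts $A$ and $B$, and let $k\ge1$ be the maximum degree in $B$. Let $G$ be a bipartite graph with nonempty parts $U$ and $X$, where $d(x)\ge|A|$ for all $x\in X$. Then $G$ contains $H$ provided that
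\[
Z:=\sum_{x\in X}\binom{d(x)}k\ge |B|\binom{|U|}k.
\]
\end{theorem}

\begin{proof}
By adding edges to $H$, assume that every vertex of $B$ has degree $k$. Choose $x\in X$ with probability $\binom{d(x)}k/Z$, and then a uniformly random injection $f:A\to N(x)$. Write $N(S)$ for the common neighborhood of $S\subseteq U$. For $b\in B$, let $C_b=N(f(N_H(b)))$, which contains $x$.

For each $k$-set $S\subseteq U$, every vertex of $N(S)$ contributes $1/Z$ to the probability that $f(N_H(b))=S$. Hence
\[
\E\frac1{|C_b|}=\sum_{S:\,N(S)\neq\emptyset}\frac{|N(S)|}{Z}\cdot\frac1{|N(S)|}\le\frac1{|B|}.
\]
Fix $f$ with $\sum_b1/|C_b|\le1$. The $i$th smallest of the sets $C_b$ has at least $i$ elements, as otherwise the first $i$ terms would sum to more than $1$. Taking the sets in order of size, we can therefore choose distinct images $f(b)\in C_b$. This embeds $H$.
\end{proof}

The usual star count~\cite{KST} now gives Theorems 4.1 and 4.7 of~\cite{CFS} and their corollaries, with better constants.

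\begin{corollary}
Let $H$ be an $n$-vertex bipartite graph in which one part has maximum degree $k\ge1$. Every bipartite graph with density at least $\epsilon>0$ and at least $4\epsilon^{-k}n$ vertices in each part contains $H$. In particular, $r(H)\le2^{k+3}n$.
\end{corollary}

\begin{proof}
Call the parts $U$ and $Y$, and put $u=|U|$. By convexity, the average of $\binom{d(y)}k/\binom uk$ over $y\in Y$ is at least
\[
\Big(\frac{\epsilon u-k}{u-k}\Big)^k\ge\epsilon^k\Big(1-\frac{k^2(\epsilon^{-1}-1)}{u-k}\Big)\ge\frac34\epsilon^k,
\]
where we used $k^2(\epsilon^{-1}-1)\le k(\epsilon^{-k}-1)\le u/4-k$. For a vertex of degree less than $n$, the ratio is at most $n/u\le\epsilon^k/4$. So the set $X$ of the other vertices of $Y$ has $Z/\binom uk\ge|Y|\epsilon^k/2\ge n$, and Theorem~\ref{thm:embed} applies. For the Ramsey bound, split the vertices into two halves and take the more frequent color between them.
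\end{proof}

\section{Subgraphs without complete partite hypergraphs}\label{sec:box}

Let $K^{(k)}_{r,\dots,r}$ be the complete $k$-partite $k$-graph with $r$ vertices in each part, and put $q=(r^k-1)/(r-1)$. Extending their answer to a question from~\cite{FKP}, Conlon, Fox and Sudakov showed by random deletion that every $k$-graph with $m$ edges has a $K^{(k)}_{r,\dots,r}$-free subgraph with $\Omega(m^{1-1/q})$ edges. The harder half of their result is that this is tight for the complete $k$-partite $k$-graph with parts of orders $m^{r^{i-1}/q}$, $1\le i\le k$.

Like theirs, our proof uses the counting method of~\cite{KST,Er}. They remove the largest part first, and so must count copies of $K^{(k)}_{r,\dots,r}$ throughout the induction. If the smallest part goes first, one copy is enough. For the orders above, the next theorem gives the upper bound $rm^{1-1/q}$.

\begin{theorem}
Let $r\ge2$ and let $U_1,\dots,U_k$ be disjoint nonempty sets with $|U_{i+1}|\ge|U_i|^r$ for $i<k$. Every $k$-partite $k$-graph on these parts with at least $r|U_2|\cdots|U_k|$ edges contains a copy of $K^{(k)}_{r,\dots,r}$ whose $i$th part lies in $U_i$.
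\end{theorem}

\begin{proof}
The case $k=1$ is immediate. For $k\ge2$, put $W=U_2\times\dots\times U_k$ and let $d(w)$ count the vertices of $U_1$ that form an edge with $w\in W$. Then
\[
\sum_{w\in W}\binom{d(w)}r\ge\sum_{w\in W}(d(w)-r+1)\ge|W|.
\]
There are at most $|U_1|^r/r!\le|U_2|/r$ subsets of $U_1$ of size $r$. So for one such subset $R$, at least $r|U_3|\cdots|U_k|$ tuples $w$ form an edge with every vertex of $R$. Apply induction to these tuples and add $R$.
\end{proof}

\section{Weakly complete sequences}\label{sec:weak}

Say that two vertex sets are \emph{joined} if some edge runs between them. A \emph{weakly bi-complete $r$-sequence of order $t$} consists of disjoint $r$-sets $S_1,\dots,S_t,T_1,\dots,T_t$ with every $S_i$ joined to every $T_j$. Conlon, Fox and Sudakov used the following theorem to resolve a problem arising from work of Erd\H{o}s and Hajnal~\cite{EH89}.

\begin{theorem}\label{thm:weak}
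Let $n$ be sufficiently large and let $r,t$ be positive integers. An $n$-vertex graph of density $p$ has a weakly bi-complete $r$-sequence of order $t$ in each of the following cases:
\begin{itemize}
\item[(i)] $p\ge n^{-1/3}$, $r\le2p^{-1/2}$ and $t\le\frac{\log n}{4\log(32/(pr^2))}$;
\item[(ii)] $p\ge n^{-1/5}$, $4p^{-1/2}\le r\le\sqrt{p^{-1}\log n}$ and $t\le\frac1{16}e^{pr^2/8}\log n$;
\item[(iii)] $r\ge4\sqrt{p^{-1}\log n}$ and $t\le\min\big(\frac{pn}{64\sqrt{\log n}},\frac n{2r}\big)$.
\end{itemize}
\end{theorem}

We follow the plan of~\cite{CFS}, grouping vertices at random and then counting stars. One use of Markov's inequality replaces two degree lemmas and a case distinction on $pr$. Starting from a subgraph of large minimum degree also gives the full range in (iii). The argument written in~\cite{CFS} guarantees order $pn/(16r)$, which at $r=4\sqrt{p^{-1}\log n}$ is only $\sqrt p$ times the stated value.

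\begin{lemma}\label{lem:blocks}
Consider a bipartite graph with parts $A,B$, where $|A|\le|B|$ and every vertex of $B$ has degree at least $d=q|A|>0$. For each integer $1\le\rho\le|A|$, there are disjoint $\rho$-sets $S_1,\dots,S_N\subseteq A$ and $T_1,\dots,T_N\subseteq B$, with $N\ge d/(4+2q\rho)$, such that the proportion of pairs $(S_i,T_j)$ that are not joined is at most $\delta=e^{-q\rho^2/2}$.
\end{lemma}

\begin{proof}
Let $u(S)$ be the proportion of vertices of $B$ with no neighbor in $S$. A uniformly random $\rho$-set $S\subseteq A$ has $\E[u(S)]\le e^{-q\rho}$. By Markov's inequality, $u(S)\le e^{-q\rho/2}$ with probability at least $1-e^{-q\rho/2}\ge q\rho/(2+q\rho)$. Taking $\lfloor|A|/\rho\rfloor\ge|A|/(2\rho)$ disjoint $\rho$-sets at random and averaging, we find $N\ge d/(4+2q\rho)$ disjoint sets $S_i$ with this property. Now take $N$ disjoint $\rho$-sets $T_j\subseteq B$ at random. A given pair fails to be joined with probability at most $u(S_i)^\rho\le\delta$, so some choice works.
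\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
Put $d=pn/4$. A largest cut has at least $d(n-1)$ edges. Repeatedly deleting vertices of degree less than $d$ from it leaves a nonempty bipartite graph of minimum degree at least $d$. Call its parts $A$ and $B$, with $|A|\le|B|$. Then $q=d/|A|$ satisfies $p/2\le q\le1$.

In case (iii), take $\rho=\lceil2\sqrt{q^{-1}\log n}\,\rceil\le r$. Since $t\ge1$, we have $d\ge16\sqrt{\log n}$. Also $q\rho\le3\sqrt{\log n}$, so $\rho\le|A|$. Lemma~\ref{lem:blocks} gives $N\ge d/(16\sqrt{\log n})\ge t$ and $\delta<n^{-2}$, so all pairs are joined. Keep $t$ sets on each side and enlarge them to disjoint $r$-sets, using $2rt\le n$.

In cases (i) and (ii), we have $r\le2n^{1/6}$, $d\ge n^{2/3}/4$ and $t\le n^{1/5}$. The lemma with $\rho=r$ gives $N\ge d/(6r)\ge\sqrt n/48$ and $\delta\le e^{-pr^2/4}$. Choose $t$ of the sets $S_i$ at random. A set $T_j$ joined to $\beta N$ of the $S_i$ is joined to all the chosen ones with probability at least $\max(\beta-t/N,0)^t$. By convexity, the expected number of sets $T_j$ joined to all the chosen ones is at least $N\gamma^t$, where $\gamma=\max(1-\delta-t/N,0)$. As $Nn^{-1/4}\ge t$, it remains to check that $\gamma^t\ge n^{-1/4}$.

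In case (i), $1-\delta\ge pr^2/8$ and $t/N=O(n^{-1/2}\log n)=o(p)$. Hence $\gamma^t\ge(pr^2/32)^t\ge n^{-1/4}$. In case (ii), $\delta\le e^{-4}$, $\delta t\le\frac1{16}\log n$ and $t^2/N=o(1)$. Since $1-z\ge4^{-z}$ for $0\le z\le1/2$, we get $\gamma^t\ge4^{-\delta t-t^2/N}\ge n^{-1/8}/4\ge n^{-1/4}$.
\end{proof}

\end{document}
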